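\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand\eps{\varepsilon}
\def\ex{\textup{ex}}

\begin{document}

\title{On extremal graphs for degree powers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $e_p(G)$ for the sum of the $p$-th powers of the degrees of a graph $G$. Let $\mathcal F$ be a finite family of graphs with Tur\'an number $O(n^{1+\alpha})$, where $0\le\alpha<1$, and suppose that the smallest independent vertex cover of a bipartite member of $\mathcal F$ has size $k+1\ge 2$. In 2026, Hu, Lan and Liu showed that for $p>\frac{1}{1-\alpha}$ and large $n$, every $n$-vertex $\mathcal F$-free graph that maximizes $e_p$ contains $K_{k,n-k}$. We give a short proof of their theorem which uses no earlier result. One double count finds $k$ vertices of almost full degree, and one estimate shows that the vertices outside their common neighbourhood can be profitably reattached. The same double count gives the asymptotic formula of Gao, Liu, Ma and Pikhurko for graphs, and the stability theorem of Hu, Lan and Liu.
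\end{abstract}

\section{Introduction}

We consider only finite simple graphs. For a vertex $v$ of a graph $G$, we write $N_G(v)$ for its \emph{neighbourhood} and $d_G(v)$ for its \emph{degree}, and we put $d_G(v,A):=|N_G(v)\cap A|$ for any $A\subseteq V(G)$. The subgraph induced by $A$ is $G[A]$, the number of edges of $G$ is $e(G)$, and $K_{s,t}$ is the complete bipartite graph whose classes have $s$ and $t$ vertices. Degree sequences are always listed in the order $d_1\ge\cdots\ge d_n$. For a bipartite graph $F$, the least size of an independent set meeting every edge of $F$ is the \emph{independent cover number} $\tau(F)$.

A graph is \emph{$\mathcal F$-free} if none of its subgraphs is isomorphic to a member of the family $\mathcal F$. For real $p>0$, put $e_p(G):=\sum_{v\in V(G)}d_G^p(v)$. The largest values of $e(G)$ and $e_p(G)$ among $n$-vertex $\mathcal F$-free graphs are denoted by $\ex(n,\mathcal F)$ and $\ex_p(n,\mathcal F)$. The study of the second function goes back to Caro and Yuster \cite{CY2000}. We are concerned with \emph{degenerate} families $\mathcal F$, that is, those with a bipartite member, and we let $\tau(\mathcal F)$ be the least value of $\tau(F)$ over these members.

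Results for particular bipartite graphs can be found in \cite{CY2000,G2024,N2009}. For a general degenerate family with $\ex(n,\mathcal F)=O(n^{1+\alpha})$, where $0\le\alpha<1$, and for $p>\frac{1}{1-\alpha}$, F\"uredi and K\"undgen \cite{FK2006} proved that $\ex_p(n,\mathcal F)=O(n^p)$. Gao, Liu, Ma and Pikhurko \cite{GLMP} sharpened this to $\ex_p(n,\mathcal F)=(\tau(\mathcal F)-1+o(1))n^p$. Recently, Hu, Lan and Liu \cite{HLL} described the extremal graphs as follows, and deduced exact results for even cycles, complete bipartite graphs, hypercubes and several kinds of forests.

\begin{thm}[\cite{HLL}, Theorem 1.3]\label{thm:main}
Fix $\alpha\in[0,1)$ and a real number $p>\frac{1}{1-\alpha}$. Suppose that $\mathcal F$ is a finite degenerate family with $\ex(n,\mathcal F)=O(n^{1+\alpha})$ and $k:=\tau(\mathcal F)-1\ge 1$. If $n$ is sufficiently large in terms of $\mathcal F$ and $p$, then $K_{k,n-k}$ is a subgraph of every $n$-vertex $\mathcal F$-free graph $G$ with $e_p(G)=\ex_p(n,\mathcal F)$.
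\end{thm}

The proof in \cite{HLL} begins with a stability theorem. That step uses random sampling, the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST1954}, and a bound from \cite{GLMP} on $\ex_q(n,\mathcal F)$ for an auxiliary exponent $q<\frac{1}{1-\alpha}$, with a separate argument for $\alpha=0$. The exact structure is then obtained in two cases, one of which appeals to \cite{GLMP} again.

Our main result is a short, self-contained proof of Theorem \ref{thm:main}, with no auxiliary exponents and no cases. In place of the stability argument we use the following inequality, which bounds $e_p(G)$ in terms of the $k$ largest degrees alone.

\begin{thm}\label{thm:top}
Let $\alpha$, $p$, $\mathcal F$ and $k$ be as in Theorem \ref{thm:main}, except that $\mathcal F$ may be infinite. Then every $\mathcal F$-free graph $G$ with degrees $d_1\ge\cdots\ge d_n$, where $n\ge k$, satisfies
\[
e_p(G)\le n\big(d_1^{p-1}+\cdots+d_k^{p-1}\big)+o(n^p),
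\]
with an error term that is uniform in $G$.
\end{thm}

It is immediate from Theorem \ref{thm:top} that an extremal graph has $k$ vertices of degree $n-o(n)$. We then reattach the vertices outside their common neighbourhood. Here we make a second simplification: the deleted edges themselves form a small $\mathcal F$-free graph, and one crude bound on this graph controls the whole loss.

\begin{rmk}
\textup{The reattachment, a form of Zykov's symmetrization \cite{Z1949}, is the one used in \cite[Section 3]{HLL}, and we follow that paper in checking that it creates no forbidden graph and in estimating the gain. Gerbner \cite[Section 3]{G2024} used the same operation for $C_4$-free graphs. Lemma \ref{lem:decay} below is not new. Its first part is essentially the graph case of the unbalanced Tur\'an bound in \cite[Section 2]{GLMP}. Its second part is due to F\"uredi and K\"undgen \cite{FK2006}, as is, to our recollection, the idea of deducing it from bounds on the largest degrees. The double count in Theorem \ref{thm:top} is a weighted form of the pigeonhole argument of \cite{KST1954}. Similar weighted counts are familiar in spectral Tur\'an problems, where Byrne, Desai and Tait \cite{BDT} have an analogue of Theorem \ref{thm:main}.}
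\end{rmk}

Section \ref{sec:top} contains the proof of Theorem \ref{thm:top}, and Section \ref{sec:main} that of Theorem \ref{thm:main}. In Section \ref{sec:app} we read off the known asymptotic and stability results as by-products.

\section{Proof of Theorem \ref{thm:top}}\label{sec:top}

From now on, $\alpha$, $p$, $\mathcal F$ and $k$ are fixed as in Theorem \ref{thm:top}. In particular $p>1$. Take a bipartite $F_0\in\mathcal F$ with $\tau(F_0)=k+1$, and fix an integer $h\ge|V(F_0)|$. Then $h>k$ and $F_0\subseteq K_{k+1,h}$, so that
\begin{equation}\label{eq:common}
\text{any $k+1$ vertices of an $\mathcal F$-free graph have fewer than $h$ common neighbours.}
\end{equation}
The hypothesis on $\ex(n,\mathcal F)$ enters only through the next lemma.

\begin{lemma}\label{lem:decay}
There are constants $C_1,C_2>0$ such that every $\mathcal F$-free graph $G$, of any order $n$, satisfies
\[
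d_i\le C_1\,n\,i^{-(1-\alpha)}\quad\text{for }1\le i\le n,\qquad\text{and}\qquad e_p(G)\le C_2\,n^p.
\]
\end{lemma}

\begin{proof}
Choose $C>0$ with $\ex(j,\mathcal F)\le Cj^{1+\alpha}$ for all $j\ge1$. Let $A$ consist of $i$ vertices of largest degree, and split $V(G)$ into $\lceil n/i\rceil\le 2n/i$ parts of size at most $i$. Each part $B$ satisfies
\[
\sum_{u\in A}d_G(u,B)\le 2e(G[A\cup B])\le 2C(2i)^{1+\alpha}\le 8Ci^{1+\alpha}.
\]
Summing over the parts gives $i\,d_i\le 16Cn\,i^{\alpha}$, which is the first bound with $C_1:=16C$. The second follows with $C_2:=C_1^p\sum_{i\ge1}i^{-p(1-\alpha)}$, which is finite because $p(1-\alpha)>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
Let $\eps>0$. By Lemma \ref{lem:decay} and the convergence of $\sum_i i^{-p(1-\alpha)}$, there is an integer $m=m(\mathcal F,p,\eps)>k$ such that $\sum_{i>m}d_i^p\le\eps n^p$. Assume that $n\ge m$, and let $A$ consist of $m$ vertices of largest degree. Let each $u\in A$ send weight $d_G^{p-1}(u)$ to each of its neighbours. The total weight sent is $\sum_{i\le m}d_i^p$.

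A vertex with at most $k$ neighbours in $A$ receives at most $d_1^{p-1}+\cdots+d_k^{p-1}$. By \eqref{eq:common} there are at most $h\binom{m}{k+1}$ other vertices, and each of them receives at most $mn^{p-1}$. Hence
\[
e_p(G)\le n\big(d_1^{p-1}+\cdots+d_k^{p-1}\big)+h\binom{m}{k+1}mn^{p-1}+\eps n^p.
\]
The last two terms add up to at most $2\eps n^p$ once $n$ exceeds a bound that does not depend on $G$. Since $\eps$ was arbitrary, the theorem follows.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $\mathcal F$ is finite, we can take $h:=\max_{F\in\mathcal F}|V(F)|$ in \eqref{eq:common}. Every subgraph of $K_{k,n-k}$ is bipartite with independent cover number at most $k$, so $K_{k,n-k}$ is $\mathcal F$-free. The extremality of $G$ and Theorem \ref{thm:top} therefore give
\begin{equation}\label{eq:hubs}
k(n-k)^p\le e_p(G)\le (k-1)n^p+n\,d_k^{p-1}+o(n^p),
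\end{equation}
whence $d_k=n-o(n)$. Let $U$ consist of $k$ vertices of largest degree, let $X$ be their common neighbourhood, and let $Y$ be the set of vertices outside $U\cup X$. We must show that $Y=\emptyset$. We have $|Y|\le k(n-d_k)=o(n)$, and so $|X|\ge h$ for large $n$. Also, \eqref{eq:common} applied to $U\cup\{v\}$ shows that
\begin{equation}\label{eq:few}
d_G(v,X)\le h-1\qquad\text{for every }v\notin U.
\end{equation}

Form $H$ from $G$ by changing the neighbourhood of every vertex of $Y$ to $U$. Then $H$ is $\mathcal F$-free. Indeed, a copy of some $F\in\mathcal F$ in $H$ has at most $h\le|X|$ vertices, so its vertices in $Y$ could be replaced by distinct unused vertices of $X$. This would give a copy of $F$ in $H[U\cup X]=G[U\cup X]$. We now compare $e_p(H)$ with $e_p(G)$.

\medskip
\noindent\textbf{The gain.} The vertices of $U$ lose no edges and have degree at least $n-k$ in $H$. Together they gain at least $|Y|$ edges, since each vertex of $Y$ has a non-neighbour in $U$ in the graph $G$. As $a^p-b^p\ge a^{p-1}(a-b)$ for $a\ge b\ge0$, we obtain
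\begin{equation}\label{eq:gain}
\sum_{u\in U}\big(d_H^p(u)-d_G^p(u)\big)\ge (n-k)^{p-1}|Y|.
\end{equation}

\noindent\textbf{The loss.} Let $R$ be the subgraph of $G$ formed by the edges of $E(G)\setminus E(H)$ and their end-vertices. Each edge of $R$ joins $Y$ to $X\cup Y$, so $|V(R)|\le h|Y|$ by \eqref{eq:few}. Every $v\in V(R)$ has $d_R(v)\ge1$ and, by \eqref{eq:few} again, $d_H(v)\le k+h-1\le 2h-1$. Thus $d_G(v)\le d_R(v)+d_H(v)\le 2h\,d_R(v)$. Applying Lemma \ref{lem:decay} to the $\mathcal F$-free graph $R$, we get
\begin{equation}\label{eq:loss}
\sum_{v\in V(R)}d_G^p(v)\le(2h)^p\,e_p(R)\le C_2(2h^2)^p\,|Y|^p,
\end{equation}
which holds trivially if $R$ has no vertices.

\medskip
No vertex outside $V(R)$ has smaller degree in $H$ than in $G$. Since $G$ is extremal, \eqref{eq:gain} and \eqref{eq:loss} yield
\[
0\ge e_p(H)-e_p(G)\ge|Y|\Big((n-k)^{p-1}-C_2(2h^2)^p\,|Y|^{p-1}\Big).
\]
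As $p>1$ and $|Y|=o(n)$ uniformly in $G$, the second factor is positive when $n$ is large in terms of $\mathcal F$ and $p$. Hence $Y=\emptyset$, and $U$ and $X$ are the classes of a copy of $K_{k,n-k}$ in $G$.
\end{proof}

\section{Applications of Theorem \ref{thm:top}}\label{sec:app}

The two results on which the earlier proof of Theorem \ref{thm:main} rests now take a few lines. Part (a) below is the asymptotic formula of \cite{GLMP} for graphs with $\tau(\mathcal F)\ge2$, and part (b) is the stability theorem \cite[Theorem 1.2]{HLL}.

\begin{cor}
The following hold under the hypotheses of Theorem \ref{thm:top}.
\begin{enumerate}
\item[(a)] $\ex_p(n,\mathcal F)=(k+o(1))n^p$.
\item[(b)] An $n$-vertex $\mathcal F$-free graph $G$ with $e_p(G)\ge(k-o(1))n^p$ has $d_k=n-o(n)$ and $d_{k+1}=o(n)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm:top}, the upper bound in \eqref{eq:hubs} is valid for every $n$-vertex $\mathcal F$-free graph. Together with the example $K_{k,n-k}$ it gives (a), and it forces $d_k=n-o(n)$ in (b). Finally, $k+1$ vertices of largest degree have at least $d_{k+1}-k(n-d_k)$ common neighbours, so \eqref{eq:common} gives $d_{k+1}<h+k(n-d_k)=o(n)$.
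\end{proof}

\end{document}
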